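\documentclass[oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
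\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}

\title[Chabauty--Kim for superelliptic curves]{A Chabauty--Kim criterion for superelliptic curves, and finiteness in bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Berry's cubic Chabauty criterion to the curves $y^p=f(x)$, for every prime $p$ and every depth, and sharpen it in the original case. For large $p$ we prove finiteness with no hypothesis on ranks, class groups or Selmer groups: the Chabauty--Kim set $X(\Q_p)_n$ is finite at a depth $n$ that depends only on the number of roots of $f$. For the hyperelliptic curves $y^2=x^p+a$, depth $4$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

Let $X/\Q$ be a smooth projective geometrically connected curve of genus $g\ge 2$ with a rational point. Write $J$ for its Jacobian and $r$ for the rank of $J(\Q)$. For a prime $p$, Kim's method \cite{K1,K2} produces a decreasing sequence of sets
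\[
X(\Q_p)\supseteq X(\Q_p)_1\supseteq X(\Q_p)_2\supseteq\cdots\supseteq X(\Q).
\]
At good primes, the depth $1$ set is finite when $r<g$ \cite{Co}, and the depth $2$ set is finite when $r<g+\operatorname{rk}\mathrm{NS}(J)-1$ \cite{BD}. Eventual finiteness was proved by Coates--Kim for CM Jacobians \cite{CK}, and by Ellenberg--Hast for solvable covers of the line, which include superelliptic curves \cite{EH}. Zehavi \cite{Ze} has recently proved it for all curves and all odd good primes. In these three results the depth is unspecified and depends on the curve.

Finiteness at a prescribed depth calls for bounds on the Bloch--Kato Selmer groups of the graded pieces $U[n]$ of the unipotent fundamental group. For hyperelliptic curves and $p=2$, such bounds were obtained in depth $2$ by Dogra \cite{D1,D2} and Berry \cite{Be1}. The work closest to ours is Berry's cubic criterion \cite[Theorem A]{Be2} for $y^2=f(x)$ with $f$ of odd degree. He bounds $\dim H^1_f(\Q,U[3])$ by an integer $d_{X,S}$ built from $S$-units and $S$-class groups, and deduces that $X(\Q_2)_3$ is finite if
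\begin{equation}\label{berry}
r+\dim H^1_f(\Q,U[2])+d_{X,S}<\tfrac16(g+1)(2g+1)(7g-6).
\end{equation}
This inequality has to be checked one curve at a time. We extend the criterion from the exponent $2$ to every prime exponent $p$, and from depth $3$ to every depth. Our main result is that for large $p$ finiteness holds in bounded depth with nothing left to check.

Let $f\in\Q[x]$ have $m\ge2$ distinct roots, and suppose that its degree and the multiplicities of its roots are prime to $p$. Let $X$ be the smooth projective model of
\begin{equation}\label{curve}
y^p=f(x).
\end{equation}
It has a single, rational, point at infinity. Its genus is $g=(m-1)(p-1)/2$, which we assume is at least $2$. Let $S$ be a finite set of places containing $p$, $\infty$ and the bad primes. For an \'etale $\Q$-algebra $B$ with $B\otimes\Q(\mu_p)=\prod_i L_i$, put
\[
e(B)=\sum_i\big(\dim_{\F_p}\Cl_S(L_i)/p+\#\{\text{non-complex places of $L_i$ above $S$}\}-1\big).
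\]
Let $K_1$ be the \'etale algebra of the set of roots of $f$, let $q=p-1$ and $\alpha=g+\sqrt{g^2-1}$, and define
\begin{gather*}
e_n=\sum_{j=0}^n(-1)^{n-j}\binom nj e(K_1^{\otimes j}),\qquad
\nu_n=\frac1n\sum_{d\mid n}\varphi(d)\gcd(d,q)\,q^{n/d-1},\\
t_n=\frac1n\sum_{d\mid n}\mu(n/d)(\alpha^d+\alpha^{-d}-g^d).
\end{gather*}
When $p=2$ we also use the algebra $K_2$ of three-element sets of roots, and the algebra $K_3$ of such sets with one element marked. For a finite set of places $\Sigma$, put
\[
\delta_\Sigma(B)=\dim_{\F_2}\mathcal O_{B,\Sigma}^\times\otimes\F_2+\dim_{\F_2}\Cl_\Sigma(B)[2].
\]
We write $W^-$ for the $(-1)$-eigenspace of complex conjugation on $W$.

\begin{introtheorem}[Propositions \ref{alln} and \ref{cubic}, Theorem \ref{criterion}]\label{A}
Let $p$ be any prime and let $X$ be the curve \eqref{curve}.
\begin{enumerate}
\item For every $n\ge2$ we have $\dim H^1_f(\Q,U[n])\le\dim U[n]^-+\nu_ne_n$.
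\item Let $p=2$ and let $f\in\Z[x]$ be separable. Obtain $\Sigma$ from $S$ by deleting the odd primes that divide the discriminant of $f$ exactly once and do not divide its leading coefficient. Then
\[
\dim H^1_f(\Q,U[3])\le\delta_\Sigma(K_3)-\delta_\Sigma(K_2)-\delta_\Sigma(K_1)+\delta_\Sigma(\Q)\le d_{X,S}.
\]
\item Let $b_i$ be an upper bound for $\dim H^1_f(\Q,U[i])$, for example one of those above. If
\[
r+b_2+\dots+b_n<t_1+\dots+t_n,
\]
then $X(\Q_p)_n$ is finite, whatever the reduction of $X$ at $p$.
\end{enumerate}
\end{introtheorem}

The right side of \eqref{berry} is $t_1+t_2+t_3$, so Theorem \ref{A} contains Berry's criterion. For large $p$ we can dispense with the inequality.

\begin{introtheorem}[Theorems \ref{quartic} and \ref{bounded}]\label{B}
For each $m\ge2$ there is an integer $n(m)$ with the following property. Fix a Galois number field $F$ and a finite set of primes $S_0$, and let $p$ be sufficiently large in terms of $m$, $F$ and $S_0$. Let $X$ be any curve \eqref{curve} with good reduction outside $S_0\cup\{p\}$, where $f$ has $m$ distinct roots and splitting field $F$. Then:
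\begin{enumerate}
\item $X(\Q_p)_{n(m)}$ is finite;
\item if $X$ is hyperelliptic, $X(\Q_p)_4$ is finite.
\end{enumerate}
\end{introtheorem}

Both $n(m)$ and the threshold for $p$ are effective. Part (1) applies to any fixed $f$ with at least two distinct roots and to all large $p$. The genus tends to infinity, while the depth depends neither on $p$ nor on the coefficients of $f$. For fixed $a,b\in\Q$ and all large $p$, part (2) applies to
\[
y^2=x^p+a\quad(a\ne0)\qquad\text{and}\qquad y^2=ax^{2p}+bx^p+1\quad(a\ne0,\ b^2\ne4a).
\]
These correspond to $f(t)=t^2-a$ and, by the substitution $y=1+tx^p$, to $f(t)=(b-2t)(t^2-a)^{p-1}$.

The precedent for working at the bad prime $p$ is McCallum's study of Fermat curves \cite{Mc1,Mc2}. He combines descent along $1-\zeta_p$ with Chabauty's method, under a hypothesis on the class group of $\Q(\mu_p)$. Finiteness in depth $2$ for certain modular curves of unbounded genus was proved by Dogra--Le Fourn \cite{DL}, using $L$-functions to control the rank.

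The proof of Theorem \ref{B} starts from a borderline estimate. To make Kim's inequality hold, one wants $H^2$ of the graded pieces to have less than half their dimension. The class number formula gives one half in the limit $p\to\infty$, and the Hodge filtration then causes a further loss. We overcome this in two ways. For part (2), a lower bound for regulators gives a saving of order $\log\log p/\log p$. We construct a quotient of depth $4$ on which the Hodge loss is smaller than this. For part (1), we construct a quotient whose Tate constituents outweigh the Hodge loss. To these we apply Soul\'e's vanishing theorem, as Kim did for the thrice-punctured line \cite{K1}.

Theorem \ref{B} concerns only the auxiliary prime $p$ equal to the exponent, and it does not reach depth $3$. Remark \ref{short} states a class group bound that would give depth $3$.

\subsection{Notation and conventions}
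We put $k=\Q(\mu_p)$, with maximal real subfield $k^+$, and $T=T_pJ$, $V=T\otimes\Q_p$. The element of $\wedge^2T$ dual to the Weil pairing $\langle\,,\rangle$ is $\omega$; it spans a copy of $\Z_p(1)$. The free Lie algebra on $N$ is $\LL(N)=\bigoplus_n\LL_n(N)$. We write $h^i(K,W)$ for the dimension of $H^i(G_{K,S},W)$ over the coefficient field of $W$, and omit $K$ when $K=\Q$. Finally, $t(W)=\dim D_{\dR}(W)/\Fil^0$.

All our $p$-adic representations are subquotients of sums of the $V^{\otimes i}$ with $i\ge1$. They are semisimple by Faltings \cite{Fa}, so $h^1$ and $h^2$ cannot increase on passing to a subquotient. They have no invariants, and Tate's Euler characteristic formula reads
\begin{equation}\label{euler}
h^1(W)=\dim W^-+h^2(W).
\end{equation}
Let $\overline W$ be the reduction of a stable lattice in $W$, or the graded module of that reduction for a stable filtration. The long exact sequences give
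\begin{equation}\label{reduce}
h^2(K,W)\le h^2(K,\overline W).
\end{equation}

\section{The Chabauty--Kim method at an arbitrary prime}

The curves \eqref{curve} usually have bad reduction at $p$, so we first record Kim's criterion in a form that allows this. In this section $X$ is any curve of genus $g\ge2$ with a rational base point.

Let $U_n$ be the maximal $n$-step quotient of the $\Q_p$-pro-unipotent fundamental group of $X_{\overline\Q}$, and let $U[n]=\ker(U_n\to U_{n-1})$. Then $\bigoplus_nU[n]=\LL(V)/(\omega)$ \cite{La}. If the Galois action is ignored, $\Lie U_n$ is isomorphic to its associated graded \cite{Ha}.

Let $U$ be a Galois-equivariant quotient of $U_n$ whose lower central series has graded pieces $W_1=V,W_2,\dots,W_n$. Each $W_i$ is a summand of $V^{\otimes i}$, and so is pure of weight $-i$ in the sense of weight--monodromy at every prime. Hence
\begin{equation}\label{weights}
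H^0(\Q_\ell,W_i)=0\ \text{ for all primes }\ell,\qquad D_{\mathrm{cris}}(W_i)^{\varphi=1}=0.
\end{equation}
Let $j_\ell\colon X(\Q_\ell)\to H^1(\Q_\ell,U)$ be the Kummer map. For $x\in X(\Q_p)$, let $U(x)$ be the corresponding quotient of the fundamental group based at $x$. Twisting identifies $H^1(\Q_p,U(x))$ with $H^1(\Q_p,U)$. We use the following facts.
\begin{enumerate}
\item[(a)] $H^1(G_{\Q,S},U)$ and $H^1(\Q_\ell,U)$ are affine schemes of finite type, and localisation is algebraic. The non-empty fibres of the map from level $i$ to level $i-1$ are torsors under $H^1$ of $W_i$ \cite{K1}. For $\ell\ne p$ the image of $j_\ell$ is finite \cite{KT}.
\item[(b)] The non-abelian Bloch--Kato exponential \cite{K2,Bet1} is a morphism
\[
\exp\colon P_x:=D_{\dR}(U(x))/\Fil^0\longrightarrow H^1(\Q_p,U(x))
\]
compatible with the central series. It is injective by \eqref{weights}, and $P_x$ is an affine space of dimension $\sum_it(W_i)$.
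\item[(c)] For $z$ in a neighbourhood of $x$, the torsor of paths from $x$ to $z$ is $\exp j^{\dR}(z)$. Here $j^{\dR}$ is the analytic map given by parallel transport from $x$ in the universal unipotent connection. This holds for every reduction type, by Betts \cite{Bet2}, building on Shimizu \cite{Sh}.
\end{enumerate}

Let $\Sel(U)\subseteq H^1(G_{\Q,S},U)$ be the closed subscheme of classes that lie in $j_\ell(X(\Q_\ell))$ at all $\ell\ne p$ and whose image at level $1$ lies in $J(\Q)\otimes\Q_p$. Put
\[
X(\Q_p)_n=j_p^{-1}\big(\mathrm{loc}_p\Sel(U_n)\big).
\]
At a good prime $j_p$ takes crystalline values, so this is the set defined in \cite{BD,Be2}.

\begin{proposition}\label{kim}
If $r+\sum_{i\ge2}\dim H^1_f(\Q,W_i)<\sum_{i\ge1}t(W_i)$, then $X(\Q_p)_n$ is finite. In particular, it is finite if $h^1(W)<t(W)$ for $W=\bigoplus_iW_i$.
\end{proposition}

\begin{proof}
We follow Kim's argument. By compactness it suffices to show that no $x\in X(\Q_p)$ is an accumulation point of $X(\Q_p)_n$. Let $Z$ be the fibre product of $\Sel(U)$ and $P_x$ over $H^1(\Q_p,U)$. Split it into finitely many pieces according to the localisations at the primes of $S$ other than $p$.

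Take two points of one piece that agree at level $i-1$. At level $i$ they differ by a class in $H^1(G_{\Q,S},W_i)$. By (a) and (b), this class is trivial at the primes of $S$ other than $p$, and lies in the image of the exponential at $p$. It therefore belongs to $H^1_f(\Q,W_i)$. Hence
\[
\dim Z\le r+\sum_{i\ge2}\dim H^1_f(\Q,W_i)<\dim P_x,
\]
and some non-zero regular function $\phi$ on $P_x$ vanishes on the image of $Z$. By (c), the power series $\phi\circ j^{\dR}$ vanishes at every point of $X(\Q_p)_n$ near $x$.

It remains to see that this series is non-zero. It is determined by algebraic de Rham data, so we may check this after embedding $\Q_p$ in $\C$. There $j^{\dR}$ is the germ of a holomorphic map from the universal cover of $X(\C)$ to $P_x(\C)$. The image of that map contains an orbit of $\pi_1(X(\C))$, which is Zariski dense in the homogeneous space $P_x$. By analytic continuation $\phi\circ j^{\dR}\ne0$.
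\end{proof}

\section{Bounds in depth $n$}

From now on $X$ is the curve \eqref{curve}, based at $\infty$. Let $R$ be the set of roots of $f$. Let $\zeta$ denote the automorphism $y\mapsto\zeta_py$, and put $\pi=1-\zeta$ and $M=J[\pi]$. The next lemma is standard in explicit descent; compare \cite{Sc}.

\begin{lemma}\label{torsion}
We have $\F_p[R]\simeq M\oplus\F_p$. The module $J[p]$ has a stable filtration with graded module $\bigoplus_{i\in\Z/q}M(i)$. Moreover $e_n=h^2(k,M^{\otimes n})$.
\end{lemma}

\begin{proof}
The module $T$ is free of rank $m-1$ over $\Z_p[\zeta]$, so $\dim M=m-1$. Map $\F_p[R]$ to $M$ by $\beta\mapsto[(\beta,0)-\infty]$. A function with $\zeta$-invariant divisor has the form $y^ju(x)$, so the kernel is spanned by the vector of multiplicities. The map is thus onto. The kernel splits off because $p\nmid\deg f$. Multiplication by $\pi^i$ identifies $J[\pi^{i+1}]/J[\pi^i]$ with $M(-i)$, which gives the filtration.

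The Kummer sequence and the description of the Brauer group of a ring of $S$-integers give $e(K_1^{\otimes j})=h^2(k,\F_p[R]^{\otimes j})$. This equals $\sum_i\binom jih^2(k,M^{\otimes i})$, and binomial inversion finishes the proof.
\end{proof}

\begin{proposition}\label{alln}
We have $h^2(U[n])\le\nu_ne_n$, and hence $\dim H^1_f(\Q,U[n])\le\dim U[n]^-+\nu_ne_n$.
\end{proposition}

\begin{proof}
If $p=2$, then $\nu_n=1$ and $h^2(U[n])\le h^2(V^{\otimes n})\le e_n$. Let $p$ be odd. By \eqref{reduce} and Lemma \ref{torsion},
\[
h^2(U[n])\le h^2(\LL_n(V))\le h^2\Big(\LL_n\Big(\bigoplus_{i\in\Z/q}M(i)\Big)\Big).
\]
Repeated use of Lazard's elimination theorem \cite{Re} gives
\[
\LL\Big(\bigoplus_iM(i)\Big)=\bigoplus_{i_1\cdots i_j}\LL\big(M(i_1)\otimes\dots\otimes M(i_j)\big),
\]
with one summand for each primitive word up to rotation. So the degree $n$ part is a quotient of $\bigoplus M^{\otimes n}(i_1+\dots+i_n)$, summed over all words of length $n$ up to rotation. By Burnside's lemma, each value of $i_1+\dots+i_n\in\Z/q$ occurs at most $\nu_n$ times. Now $H^2$ is right exact since $p$ is odd, and $\sum_ih^2(M^{\otimes n}(i))=e_n$ by Shapiro's lemma. This proves the first claim. The second follows from \eqref{euler}.
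\end{proof}

\subsection{Hyperelliptic curves in depth 3}
Let $p=2$. Let $\cT$ be the quotient of $T\otimes\wedge^2T$ by $T\otimes\omega$ and by the image of the Jacobi map from $\wedge^3T$. Then $\cT\otimes\Q_2=U[3]$, and Berry's constant is $d_{X,S}=h^1(\cT/2)$. The decomposition \eqref{perm} below is due to him. We need an integral version of it. In depth $2$, semistable primes are already discarded in \cite{Be1}.

\begin{proposition}\label{cubic}
Part \textup{(2)} of Theorem \ref{A} holds.
\end{proposition}

\begin{proof}
The Jacobi map followed by the wedge product is multiplication by $3$. The map
\[
a\otimes(b\wedge c)\longmapsto2\langle b,c\rangle a-\langle a,b\rangle c+\langle a,c\rangle b
\]
kills the image of the Jacobi map and sends $v\otimes\omega$ to $(2g+1)v$. Both scalars are $2$-adic units, so
\begin{equation}\label{split}
T\otimes\wedge^2T\simeq\wedge^3T\oplus T(1)\oplus\cT.
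\end{equation}
Reducing modulo $2$ and adding $\wedge^2M\oplus\F_2$ to both sides gives
\begin{equation}\label{perm}
(\F_2[R]\otimes\wedge^2M)\oplus\F_2\simeq\wedge^3\F_2[R]\oplus\F_2[R]\oplus\cT/2.
\end{equation}
The restriction of $M$ to the stabiliser of a root $\beta$ is $\F_2[R\smallsetminus\{\beta\}]$. So $\F_2[R]\otimes\wedge^2M$ is the permutation module of $K_3$, while $\wedge^3\F_2[R]$ is that of $K_2$.

Write $H^1_\Sigma(N)$ for the classes in $H^1(\Q,N)$ that vanish on the inertia group $I_\ell$ for every $\ell\notin\Sigma$. This functor is additive. On the permutation module of $B$, it gives the classes in $B^\times\otimes\F_2$ with even valuation outside $\Sigma$, a space of dimension $\delta_\Sigma(B)$. By \eqref{perm}, the alternating sum in the statement is $\dim H^1_\Sigma(\cT/2)$, which is at most $d_{X,S}$.

Let $\ell\in S\smallsetminus\Sigma$. The model of $X$ at $\ell$ is regular, with irreducible special fibre and a single node. By the Picard--Lefschetz formula, $I_\ell$ acts through its quotient $\Z_2$, and $T$ is the sum of a trivial module and a module $N=\Z_2u\oplus\Z_2v$. On $N$ a generator $\tau$ acts by $\tau u=u$ and $\tau v=v+u$. Since $\wedge^2N$ is trivial, $T\otimes\wedge^2T$ is a sum of copies of $\Z_2$, $N$ and $N\otimes N$. The image of $\tau-1$ is saturated in each of these; in the last it is spanned by $u\otimes u$ and $u\otimes v+v\otimes u$. By \eqref{split}, $H^1(I_\ell,\cT)\simeq\cT/(\tau-1)$ is torsion-free.

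Let $\Lambda\subseteq H^1(G_{\Q,S},\cT)$ be the preimage of $H^1_f(\Q,U[3])$. For $\ell\in S\smallsetminus\Sigma$ its restriction to $I_\ell$ is torsion, hence zero. As $\Lambda$ is saturated, $\Lambda/2$ injects into $H^1_\Sigma(\cT/2)$.
\end{proof}

\begin{theorem}\label{criterion}
Part \textup{(3)} of Theorem \ref{A} holds.
\end{theorem}

\begin{proof}
By \cite{La}, $\dim U[i]=\frac1i\sum_{d\mid i}\mu(i/d)(\alpha^d+\alpha^{-d})$. The space $\Fil^0D_{\dR}(U[i])$ is a quotient of $\LL_i(\Fil^0D_{\dR}(V))$, and $\Fil^0D_{\dR}(V)$ has dimension $g$. Witt's formula gives $t(U[i])\ge t_i$. Now apply Proposition \ref{kim} to $U_n$.
\end{proof}

\section{Class groups for large $p$}

Fix a Galois number field $F$ with group $G$, and a finite set of primes $S_0$ containing those ramified in $F$. Let $S=S_0\cup\{p,\infty\}$. We take $p$ large, and in particular prime to $|G|$ and to the discriminant $d_F$. Implied constants in this section depend effectively on $F$ and $S_0$.

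Bounding a $p$-rank by the size of a class number is the classical approach to the index of irregularity. Bounding a regulator by the scarcity of small units goes back to Remak and Silverman \cite{Si}; for relative regulators see also \cite{FS}. We need both estimates up to a factor $\exp(O(p))$.

\begin{proposition}\label{class}
There is a constant $C=C(F,S_0)$ such that, with
\[
\theta=\frac12-\frac{\log\log p-C}{2\log p},
\]
all subfields $K\subseteq K'\subseteq F$ satisfy
\[
e(K)\le\theta q[K:\Q]\qquad\text{and}\qquad e(K')-e(K)\le\theta q\big([K':\Q]-[K:\Q]\big).
\]
\end{proposition}

\begin{proof}
Let $L=K(\mu_p)$ and $L'=K'(\mu_p)$, of degrees $N=q[K:\Q]$ and $N'=q[K':\Q]$. We have $\log d_L=N\log p+O(p)$.

\emph{Reduction to class numbers.} A prime $\ell\ne p$ has residue degree at least $\log p/\log\ell$ in $k$. So $L$ has $O(p/\log p)$ primes above $S$, and
\[
e(K)=\dim\Cl(L)/p+O(p/\log p).
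\]
The norm $\Cl(L')\to\Cl(L)$ is split surjective on $p$-parts. By class field theory its cokernel has order at most $[K':K]$, so its kernel has order $O(h_{L'}/h_L)$. It therefore suffices to prove that
\begin{equation}\label{hbound}
\log h_L\le\frac N2\log\frac p{\log p}+O(p),\qquad
\log\frac{h_{L'}}{h_L}\le\frac{N'-N}2\log\frac p{\log p}+O(p).
\end{equation}

\emph{Residues.} Let $\kappa_L$ be the residue of $\zeta_L$ at $1$. Hecke's integral representation gives
\[
\kappa_L\le\exp(O(N))\,d_L^{(\sigma-1)/2}\zeta_L(\sigma)\qquad(1<\sigma\le2);
\]
see \cite[XVI, \S1]{Lang}. Every prime of $L$ not above $p$ has norm congruent to $1$ modulo $p$, and at most $N$ primes have a given norm. Hence $\log\zeta_L(\sigma)\le2N\sum_{j\ge1}(jp)^{-\sigma}+O(1)$. Taking $\sigma=1+1/\log p$ gives $\log\kappa_L\le O(p)$.

For the lower bound we use the following effective results of Stark \cite{St}. For any field $L\ne\Q$, the function $\zeta_L$ has at most one zero $\beta$ in $[1-(4\log d_L)^{-1},1)$. We have $\kappa_L\gg1-\beta$ if $\beta$ exists, and $\kappa_L\gg1/\log d_L$ if it does not. If $L/\Q$ is Galois, then $\beta$ is a zero of the zeta function of a quadratic subfield. If that subfield has discriminant $D$, then $1-\beta\gg|D|^{-1}$.

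In our case, every zero of $\zeta_L$ is a zero of $\zeta_{F(\mu_p)}$, by the Aramata--Brauer theorem. The quadratic subfields of the Galois field $F(\mu_p)$ have discriminant $O(p)$. Hence $\kappa_L\gg1/(p\log p)$. The class number formula now gives
\begin{equation}\label{hR}
\log(h_L\Reg_L)=\tfrac12N\log p+O(p),
\end{equation}
and likewise for $L'$.

\emph{Small integers.} We claim that only $\exp(O(p))$ elements $u\in\mathcal O_{L'}$ have all conjugates of absolute value at most $\sqrt p$. We have $\mathcal O_{L'}=\mathcal O_{K'}\otimes\Z[\zeta_p]$. The coordinates $u_i\in\Z[\zeta_p]$ of $u$ in a fixed integral basis of $K'$ have all conjugates $O(\sqrt p)$. Write $u_i=\sum_{j=0}^{p-1}n_j\zeta_p^j$, where the integers $n_j$ have mean $\bar n\in[0,1)$. Parseval's identity gives
\[
p\sum_j(n_j-\bar n)^2=\sum_{\sigma\colon k\to\C}|\sigma u_i|^2=O(p^2).
\]
So $\sum_j|n_j|=O(p)$, which leaves $\exp(O(p))$ possibilities. This proves the claim.

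\emph{Regulators.} Let $\Lambda'\subset\mathbb R^{N'/2}$ be the lattice of vectors $(\log|u|_w)_w$ with $u\in\mathcal O_{L'}^\times$. Let $\Lambda_0$ be any sublattice, of rank $\rho$. By Vaaler's theorem \cite{Va}, its real span meets the cube $[-\frac12\log p,\frac12\log p]^{N'/2}$ in a set of volume at least $(\log p)^\rho$. By the theorem of Blichfeldt and van der Corput, this set contains at least $(\frac12\log p)^\rho/\operatorname{covol}\Lambda_0$ points of $\Lambda_0$. The claim gives
\begin{equation}\label{covol}
\log\operatorname{covol}\Lambda_0\ge\rho\log\log p-O(p).
\end{equation}
Taking $L'=L$ and $\Lambda_0=\Lambda'$, and using \eqref{hR}, we obtain the first inequality in \eqref{hbound}.

For the second, project $\Lambda'$ orthogonally to the vectors that are constant on the places above each place of $L$. The projection is induced by the norm divided by $[K':K]$. Its image therefore has covolume at least $\Reg_L\exp(-O(p))$. Its kernel $\Lambda_0$ has rank $(N'-N)/2$. The covolume of $\Lambda'$ is the product of the covolumes of the kernel and the image, so \eqref{covol} gives
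\[
\log(\Reg_{L'}/\Reg_L)\ge\tfrac12(N'-N)\log\log p-O(p).
\]
Together with \eqref{hR}, this completes the proof of \eqref{hbound}.
\end{proof}

\begin{corollary}\label{en}
If $f$ has splitting field $F$, then $e_n\le\theta q(m-1)^n$ for every $n\ge0$.
\end{corollary}

\begin{proof}
Write $e(Y)=h^2(k,\F_p[Y])$ for a finite $G$-set $Y$. If $Y'\to Y$ is a surjection of $G$-sets, then $e(Y')-e(Y)\le\theta q(|Y'|-|Y|)$. To see this, pair each orbit of $Y$ with one orbit above it, and apply Proposition \ref{class} to these pairs and to the remaining orbits of $Y'$. In particular the corollary holds for $n=0$ and $n=1$.

Let $Y_j$ be the set of $(\beta_0,\dots,\beta_j)\in R^{j+1}$ with $\beta_i\ne\beta_0$ for all $i\ge1$. Comparing characters, we find $\F_p[Y_j]\simeq M^{\otimes(j+1)}\oplus M^{\otimes j}$. So $e_{j+1}-e_{j-1}=e(Y_j)-e(Y_{j-1})$. Since $Y_j$ surjects onto $Y_{j-1}$, the result follows by induction.
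\end{proof}

\begin{remark}\label{short}
Fix $m$ and let $2\le n\le\log p$. Up to relative errors $O(p^{-1/2})$, the numbers $t_n$, $\dim U[n]^-$ and $\nu_nq(m-1)^n$ are $1-2^{-n}$, $\frac12$ and $1$ times $(2g)^n/n$. The terms of lower depth are absorbed in the error. So the inequality of Theorem \ref{A} holds as soon as $\theta+2^{-n}<\frac12-O(p^{-1/2})$. By Proposition \ref{class} it is automatic in depth $\lceil\log_2\log p\rceil$ for large $p$. Depth $3$ would follow from Corollary \ref{en} with any constant $\theta<3/8$, which we cannot prove. Instead we pass to quotients of $U_n$.
\end{remark}

\section{Curves of large degree}

We keep the notation of the last section and let $X$ be as in Theorem \ref{B}. We take $p$ so large that $p>m$ and $\theta\le\frac12-1/\log p$. Put $m'=m-1$ and $E=\Q_p(\mu_p)$.

The automorphism $\zeta$ fixes the base point, so it acts on $\Lie U_n\otimes E$. We say that an eigenvector with eigenvalue $\zeta_p^x$ has \emph{type} $x\in\F_p$. Then
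\[
V_E=\bigoplus_{x\in\F_p^\times}V_x,\qquad\dim V_x=m',
\]
and the Weil pairing pairs $V_x$ with $V_{-x}$. Both $G_\Q$ and $\Gal(E/\Q_p)$ multiply types by elements of $\F_p^\times$. The first does so through $\Gal(k/\Q)$, which acts simply transitively on the non-zero types. Each $V_x$ is a representation of $G_k$ with reduction $T/\pi T\simeq M$. By \eqref{euler}, \eqref{reduce} and Corollary \ref{en},
\begin{equation}\label{induced}
h^1(W)\le(\tfrac12+\theta)\dim W\quad\text{for}\quad W=\Ind_k^\Q\big(V_{x_1}\otimes\dots\otimes V_{x_j}(i)\big),\quad j\ge1,\ i\ge0.
\end{equation}

\subsection{Hyperelliptic curves in depth 4}

\begin{theorem}\label{quartic}
If $X$ is hyperelliptic and $p$ is sufficiently large, then $X(\Q_p)_4$ is finite.
\end{theorem}

\begin{proof}
We construct a quotient whose top piece has dimension of order $p^3$ and no $\Fil^0$, and whose other pieces have dimension $O(p^2)$. Implied constants depend only on $m$.

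\emph{Degree $3$.} Call a triple of types \emph{paired} if two of its entries sum to zero. Let $N_3\subseteq U[3]_E$ be spanned by the brackets of three eigenvectors whose types are not paired. It is stable under $G_\Q$ and $\Gal(E/\Q_p)$, so it descends to a subrepresentation of $U[3]$. Put $W_3=U[3]/N_3$. Over $E$, this is a quotient of the sum of the $V_x\otimes V_y\otimes V_z$ over the $O(p^2)$ paired triples. So \eqref{induced} gives
\begin{equation}\label{lower}
h^1(V)+h^1(U[2])+h^1(W_3)=O(p^2).
\end{equation}

\emph{Degree $4$.} For $a,b,c\in\F_p^\times$ such that the six elements $\pm a,\pm b,\pm c$ are distinct, define
\[
\phi_{a,b,c}\colon\LL_4(V_E)\subset V_E^{\otimes4}\longrightarrow V_a\otimes V_b\otimes V_{-b}\otimes V_c\longrightarrow V_a\otimes V_c(1)
\]
by projecting and then contracting the two middle factors. Let $\Phi$ be the direct sum of these maps, and let $\widetilde W$ be its image.

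A Lie element of degree $4$ changes sign when its words are reversed, so $\phi_{a,b,c}$ and $\phi_{c,-b,a}$ determine each other. There are no other relations. Indeed, on the component of $\LL_4(V_E)$ with types $\{a,b,-b,c\}$, projection to the words beginning in $V_a$ is surjective, because it sends $[[[v_a,u_1],u_2],u_3]$ to $v_a\otimes u_1\otimes u_2\otimes u_3$. So $(\phi_{a,b,c},\phi_{a,-b,c})$ is surjective on this component.

Thus $\widetilde W$ is the sum of one copy of $V_a\otimes V_c(1)$ for each pair $\{(a,b,c),(c,-b,a)\}$. Since $c\ne-a$, the group $\Gal(k/\Q)$ permutes these pairs freely. Hence \eqref{induced} applies, and
\begin{equation}\label{top}
\dim\widetilde W=\tfrac12q(q-2)(q-4)m'^2,\qquad h^1(\widetilde W)\le(\tfrac12+\theta)\dim\widetilde W.
\end{equation}

Put $W_4=\widetilde W/\Phi([V_E,[V_E,\omega]])$. The kernel of $\Phi$ is stable under $\Gal(E/\Q_p)$, so $W_4$ descends to a quotient $U[4]/N_4$. We have $\dim W_4\ge\dim\widetilde W-4g^2$. Because of the Tate twist, $\Fil^0D_{\dR}(W_4)=0$.

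Moreover $[V,N_3]\subseteq N_4$. Indeed, let $u$ be a bracket of three eigenvectors whose types are not paired. Every word of $[v,u]$ begins or ends with a triple that is not paired, whereas $(a,b,-b)$ and $(b,-b,c)$ are both paired.

\emph{The quotient.} Let $\mathfrak n\subseteq\Lie U_4/N_4$ be the preimage of $N_3$. It is an extension of $N_3$ by $W_4$, and it is central by the last paragraph. The hyperelliptic involution defines an automorphism of $U_4$ up to inner automorphisms. It commutes with $G_\Q$ up to inner automorphisms, and acts on $U[i]$ by $(-1)^i$. Inner automorphisms act trivially on $\mathfrak n$, so we obtain a Galois-equivariant automorphism of $\mathfrak n$. Its $(-1)$-eigenspace is a stable central ideal that maps isomorphically to $N_3$. Dividing by this ideal gives a quotient of $U_4$ with graded pieces $V$, $U[2]$, $W_3$ and $W_4$.

Let $W$ be their sum. By \eqref{lower} and \eqref{top},
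\[
t(W)-h^1(W)\ge(\tfrac12-\theta)\dim\widetilde W-O(p^2).
\]
The first term is $\gg p^3/\log p$, so Proposition \ref{kim} applies for large $p$.
\end{proof}

\subsection{Arbitrary curves in bounded depth}
Without the involution, $N_3$ need not lift to a stable ideal. We use instead ideals defined intrinsically by $\zeta$. To count Tate constituents we integrate characters over a compact group, a device also used in \cite{Ze}.

\begin{theorem}\label{bounded}
There is an integer $n$, depending only on $m$, such that $X(\Q_p)_n$ is finite for all sufficiently large $p$.
\end{theorem}

\begin{proof}
Put $s=m'+4$ and $\lambda=2m'(s-1)$. One checks that
\begin{equation}\label{constants}
\max\big\{m'(s+1)+1,\ \ 2s(m'-1)+2,\ \ \sqrt{2sm'+2}\,\big\}\le\lambda-1.
\end{equation}
Let $n\ge4$ be an even integer, to be chosen at the end, and put $\cE=n^2(\lambda-1)^n$. We assume $p>2(sn)^2$. In this proof all implied constants depend only on $m$.

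\emph{Step 1: the quotient.} For $a\in\F_p^\times$, define the \emph{$a$-cost} of the type $ja$, where $|j|<p/2$, to be $\lceil|j|/s\rceil$. It is subadditive in the type, and depends only on $\pm a$. Let $I_a\subseteq\fu:=\Lie U_n\otimes E$ be spanned by the iterated brackets of one or more eigenvectors whose $a$-costs add up to more than $n$. This is an ideal. The groups $G_\Q$ and $\Gal(E/\Q_p)$ permute the $I_a$, so $\bigcap_aI_a$ defines a Galois-equivariant quotient $U$ of $U_n$. Let $W$ be the sum of its graded pieces.

The isomorphisms $\fu\simeq\gr\fu$ that induce the identity on $\gr\fu$ form a torsor under a unipotent group. So one of them commutes with the finite-order automorphism $\zeta$, and we fix it. Choose a basis of $V_E$ consisting of eigenvectors, which we call \emph{letters}. An eigenvector of type $x$ in $\fu$ is a combination of Lie monomials in letters whose types sum to $x$. By subadditivity, $I_a$ is therefore spanned by the Lie monomials in letters of total $a$-cost greater than $n$. In particular it is homogeneous. It follows that $U$ has abelianisation $V$, and that there is an equivariant injection
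\begin{equation}\label{embed}
W_E\hookrightarrow\bigoplus_{a\in\F_p^\times/\pm1}Q_a=\Ind_{k^+}^\Q Q_1,\qquad Q_a=\LL(V_E)/(\omega,\ \text{$a$-cost}>n).
\end{equation}
Put $N=\dim Q_1$.

\emph{Step 2: the local dimension.} We claim that
\begin{equation}\label{local}
t(W)\ge\tfrac q2\,(N-O(\cE)).
\end{equation}
We use the following count: in an alphabet with at most $A$ letters of each positive cost, there are at most $(A+1)^n$ words of cost at most $n$.

A monomial of $a$-cost at most $n$ has types $j_1a,\dots,j_la$ with $|j_i|\le sn$. Call it \emph{$a$-primitive} if $\gcd(j_1,\dots,j_l)=1$. Suppose that an $a$-primitive monomial also has $a'$-cost at most $n$, with types $j_i'a'$. The congruences $j_uj_v'\equiv j_vj_u'\pmod p$ are then equalities, since $p>2(sn)^2$. So $(j_i')=d\,(j_i)$ for an integer $d$. Either $a'=\pm a$, or the monomial is not $a'$-primitive.

It follows that the cokernel of \eqref{embed} is spanned by the imprimitive monomials of the various $Q_a$. For each $d$ with $2\le d\le sn$, at most $m'(s+1)$ letters of a given cost have $d\mid j$. By \eqref{constants}, the cokernel has dimension $O(q\cE)$.

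Next, $\dim\Fil^0D_{\dR}(W)$ is the multiplicity of the Hodge--Tate weight $0$ in $W$. The Hodge--Tate grading of $V\otimes\C_p$ commutes with $\zeta$. Its weight $0$ part in $(V_x\oplus V_{-x})\otimes_E\C_p$ is Lagrangian, of dimension $m'$. So the weight $0$ part of $Q_a\otimes_E\C_p$ is spanned by Lie monomials in an alphabet with $sm'$ letters of each cost. It has dimension $O(\cE)$, and \eqref{local} follows.

\emph{Step 3: characters.} Let $\omega'$ be the part of $\omega$ of $1$-cost $2$, which involves the types $\pm1,\dots,\pm s$. Take the letters to be a symplectic basis, and let $u\in V_1$, $v\in V_{-1}$ be dual letters. The word $uv$ does not overlap itself. So the words avoiding $uv$ form a basis of the enveloping algebra of $\LL(V_E)/(\omega)$, and also of the enveloping algebra $\mathcal A$ of $\mathfrak l:=\LL(V_E)/(\omega')$. Comparing dimensions in each degree, we see that $\mathfrak l$ is the associated graded of $\LL(V_E)/(\omega)$ for the cost filtration. By semisimplicity,
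\[
Q_1\simeq\bigoplus_{i\le n}\mathfrak l_i,
\]
where $\mathfrak l_i$ is the part of cost $i$. The same basis shows that the sequence
\[
0\to\mathcal A\otimes\omega'\to\mathcal A\otimes V_E\to\mathcal A\to E\to0
\]
is exact.

The image of $G_{k^+}$ in $\mathrm{GL}(V)$ is an extension of
\[
\Gamma=\Gal(F(\mu_p)/k^+)=G\times\{\pm1\}
\]
by a pro-$p$ group. Let $\gamma$ be an element of this image whose order is finite and prime to $p$, and let $\bar\gamma\in\Gamma$ be its class. Every element of $\Gamma$ arises in this way. For $i\le n$, the trace $\tau(\gamma)$ of $\gamma$ on the span of the letters of cost $i$ is independent of $i$:
\[
\tau(\gamma)=\begin{cases}2s\,(\#R^{\bar\gamma}-1)&\text{if }\bar\gamma\in G,\\0&\text{otherwise.}\end{cases}
\]
Also $\gamma\omega'=\varepsilon(\gamma)\omega'$ with $\varepsilon(\gamma)=\pm1$. The exact sequence and the Poincar\'e--Birkhoff--Witt theorem give, modulo $z^{n+1}$,
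\[
\sum_i\tr(\gamma\mid\mathfrak l_i)z^i\equiv-\sum_{d\ge1}\frac{\mu(d)}d\log D_{\gamma^d}(z^d),\qquad D_\gamma(z)=1-\frac{\tau(\gamma)z}{1-z}+\varepsilon(\gamma)z^2.
\]
The series $-\log D_\gamma(z)$ is majorised by $\big(1-(|\tau(\gamma)|+1)\frac z{1-z}\big)^{-1}$. So its $i$th coefficient has absolute value at most $(|\tau(\gamma)|+2)^i$, and
\[
|\tr(\gamma\mid Q_1)|\le n(|\tau(\gamma)|+2)^n+n^2(2sm'+2)^{n/2}.
\]
If $m\ge3$ and $\bar\gamma\ne1$, then $|\tau(\gamma)|\le2s(m'-1)$. By \eqref{constants},
\begin{equation}\label{trace}
\tr(\gamma\mid Q_1)=O(\cE)\quad\text{if $\bar\gamma\notin G$, or if $m\ge3$ and $\bar\gamma\ne1$.}
\end{equation}

\emph{Step 4: Tate constituents.} Let $V'=\bigoplus_{2\le|j|\le s}V_j$, a symplectic space of dimension $\lambda$. Words in $V'$ avoid $uv$, so $\LL_n(V')$ is a subrepresentation of $\mathfrak l_n$. Let $H\simeq\mathrm{GL}_{m'}^{s-1}$ be the centraliser of $\zeta$ in $\mathrm{Sp}(V')$. It is normalised by $G_{k^+}$. An element of $G_k$ acts on $V'$ by an element of $H$ times a square root of its cyclotomic character. So $\LL_n(V')^H$ is a representation of $G_{k^+}$ on which $G_k$ acts as on $E(n/2)$.

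Let $c$ be a complex conjugation. Embed $E$ in $\C$. Let $\mathcal K$ be a maximal compact subgroup of $H(\C)\langle c\rangle$ containing $c$, with identity component $\mathcal K^0$. For $h\in\mathcal K$, the character formula for free Lie algebras \cite{Re} gives
\[
\tr(h\mid\LL_n(V'))=\tfrac1n\tr(h\mid V')^n+O(\lambda^{n/2}).
\]
The trace on $V'$ vanishes on $c\mathcal K^0$. On $\mathcal K^0$ it is real, and it exceeds $\lambda-\frac12$ on a set whose Haar measure is positive and depends only on $m$. Integrate over the two components, recalling that $n$ is even. For $n$ large in terms of $m$, we find that both eigenspaces of $c$ on $\LL_n(V')^H$ have dimension $\gg(\lambda-\frac12)^n/n$.

Let $\eta$ be the smaller of these dimensions, divided by $m!$ and rounded down. Then $Q_1$ has a subrepresentation $Q_0$ with
\begin{equation}\label{tate}
Q_0\simeq\Ind_k^{k^+}E(n/2)^{\oplus\eta},\qquad(\lambda-\tfrac12)^n/n\ll\eta\le\frac N{2|G|}.
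\end{equation}
Soul\'e's theorem \cite{So} states that $H^2(G_{k,S},\Q_p(i))=0$ for $i\ge2$. Thus $h^2(k^+,Q_0)=0$.

\emph{Step 5: the global dimension.} Let $\overline Q$ be the semisimplified reduction of $Q_1/Q_0$. It is an $\F_p[\Gamma]$-module of dimension $N-2\eta$, and $h^2(k^+,Q_1)\le h^2(k^+,\overline Q)$ by \eqref{reduce}.

Since $p\nmid|\Gamma|$, the function $h^2(k^+,\cdot)$ extends linearly to virtual $\F_p[\Gamma]$-modules with real coefficients. On a simple module it is at most $e(F)\le q|G|/2$. So changing the Brauer character by $O(\cE)$ changes its value by $O(q\cE)$.

If $m\ge3$, then by \eqref{trace} the Brauer character of $\overline Q$ is within $O(\cE)$ of that of $\frac N{2|G|}\F_p[\Gamma]-\eta\,\F_p[\Gamma/G]$. By Proposition \ref{class} and \eqref{tate},
\begin{equation}\label{h2}
h^2(k^+,\overline Q)=\Big(\frac N{2|G|}-\eta\Big)e(F)+\eta\big(e(F)-e(\Q)\big)+O(q\cE)\le\frac q2\Big(\frac N2-\eta+O(\cE)\Big).
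\end{equation}
If $m=2$, then \eqref{trace} still gives $h^2(k^+,\overline Q)=\frac12h^2(k,\overline Q)+O(q\cE)$. Now $|G|\le2$, so on a simple $G$-module $h^2(k,\cdot)$ equals $e(\Q)$ or $e(F)-e(\Q)$. Both are at most $q/2$, and the final bound in \eqref{h2} holds again.

Applying \eqref{trace} to the complex conjugations at the $q/2$ real places of $k^+$ gives
\[
\dim(\Ind_{k^+}^\Q Q_1)^-=\tfrac q2\big(\tfrac N2+O(\cE)\big).
\]
With \eqref{euler}, \eqref{embed} and \eqref{h2}, this yields $h^1(W)\le\frac q2(N-\eta+O(\cE))$. Comparing with \eqref{local}, we obtain
\[
t(W)-h^1(W)\ge\tfrac q2\,\big(\eta-O(n^2(\lambda-1)^n)\big).
\]
By \eqref{tate}, the right side is positive once $n$ is large in terms of $m$ alone. Fix such an even $n$ and apply Proposition \ref{kim}.
\end{proof}

\begin{thebibliography}{Bet2}
\bibitem[BD]{BD} J. Balakrishnan and N. Dogra, \emph{Quadratic Chabauty and rational points I: $p$-adic heights}, Duke Math. J. 167 (2018).
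\bibitem[Be1]{Be1} L. Berry, \emph{Refined effective bounds for Bloch--Kato Selmer groups associated to hyperelliptic curves}, arXiv:2502.11154.
\bibitem[Be2]{Be2} L. Berry, \emph{A cubic Chabauty criterion for hyperelliptic curves}, arXiv:2610.03255.
\bibitem[Bet1]{Bet1} L. A. Betts, \emph{The motivic anabelian geometry of local heights on abelian varieties}, arXiv:1706.04850.
\bibitem[Bet2]{Bet2} L. A. Betts, \emph{Local constancy of pro-unipotent Kummer maps}, Proc. Lond. Math. Soc. 127 (2023).
\bibitem[CK]{CK} J. Coates and M. Kim, \emph{Selmer varieties for curves with CM Jacobians}, Kyoto J. Math. 50 (2010).
\bibitem[Co]{Co} R. Coleman, \emph{Effective Chabauty}, Duke Math. J. 52 (1985).
\bibitem[D1]{D1} N. Dogra, \emph{2-descent for Bloch--Kato Selmer groups and rational points on hyperelliptic curves I}, arXiv:2312.04996.
\bibitem[D2]{D2} N. Dogra, \emph{2-descent for Bloch--Kato Selmer groups and rational points on hyperelliptic curves II}, arXiv:2403.07476.
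\bibitem[DL]{DL} N. Dogra and S. Le Fourn, \emph{Quadratic Chabauty for modular curves and modular forms of rank one}, Math. Ann. 380 (2021).
\bibitem[EH]{EH} J. Ellenberg and D. Hast, \emph{Rational points on solvable curves over $\Q$ via non-abelian Chabauty}, Int. Math. Res. Not. (2022).
\bibitem[Fa]{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).
\bibitem[FS]{FS} E. Friedman and N.-P. Skoruppa, \emph{Relative regulators of number fields}, Invent. Math. 135 (1999).
\bibitem[Ha]{Ha} R. Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997).
\bibitem[K1]{K1} M. Kim, \emph{The motivic fundamental group of $\mathbb P^1\smallsetminus\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math. 161 (2005).
\bibitem[K2]{K2} M. Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. 45 (2009).
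\bibitem[KT]{KT} M. Kim and A. Tamagawa, \emph{The $l$-component of the unipotent Albanese map}, Math. Ann. 340 (2008).
\bibitem[Lab]{La} J. Labute, \emph{On the descending central series of groups with a single defining relation}, J. Algebra 14 (1970).
\bibitem[Lan]{Lang} S. Lang, \emph{Algebraic Number Theory}, 2nd ed., Springer, 1994.
\bibitem[Mc1]{Mc1} W. McCallum, \emph{The arithmetic of Fermat curves}, Math. Ann. 294 (1992).
\bibitem[Mc2]{Mc2} W. McCallum, \emph{On the method of Coleman and Chabauty}, Math. Ann. 299 (1994).
\bibitem[Re]{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.
\bibitem[Sc]{Sc} E. Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. 310 (1998).
\bibitem[Sh]{Sh} K. Shimizu, \emph{A $p$-adic monodromy theorem for de Rham local systems}, Compos. Math. 158 (2022).
\bibitem[Si]{Si} J. Silverman, \emph{An inequality relating the regulator and the discriminant of a number field}, J. Number Theory 19 (1984).
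\bibitem[So]{So} C. Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale}, Invent. Math. 55 (1979).
\bibitem[St]{St} H. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. 23 (1974).
\bibitem[Va]{Va} J. Vaaler, \emph{A geometric inequality with applications to linear forms}, Pacific J. Math. 83 (1979).
\bibitem[Ze]{Ze} S. Zehavi, \emph{The Chabauty--Kim dimension inequality via noncommutative Iwasawa theory}, arXiv:2611.18218.
\end{thebibliography}

\end{document}
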